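\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\thesection}{\S\arabic{section}}
\renewcommand{\thethm}{\arabic{section}.\arabic{thm}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\diamondsuit$}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\co}{{\cal O}}
\newcommand{\ce}{{\cal E}}
\newcommand{\wn}{{\cal W}^{k-1}_{n,d}}
\newcommand{\wh}{\widetilde{h}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{THE BOUNDARY OF THE BRILL--NOETHER MAP OF A CURVE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h(n,d)$ be the largest number of independent sections of a stable bundle of rank $n$ and degree $d$ on a fixed, but arbitrary, curve of genus $g\ge2$. We prove that $h(n,d)/n$ converges whenever $d/n$ approaches a real number from one side. Thus non-emptiness of Brill--Noether loci depends asymptotically only on the ratios $d/n$ and $k/n$. The resulting Brill--Noether function is continuous at every irrational slope, and its jumps at $p/q$ satisfy a sharp bound of order $1/q^2$. Every discontinuity is caused by a stable bundle which is isolated in its Brill--Noether locus, and only finitely many bundles cause jumps exceeding a given size.
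\end{abstract}

\section*{Introduction}

Brill--Noether theory asks how many sections a bundle on a curve can have. For line bundles on a given curve the answer is a finite list of numbers, and for a general curve it is given by one formula. For stable bundles there are infinitely many ranks to consider, and no general formula is known (see [N] for a survey of the open questions).

It is customary to record results in higher rank on a map, in which a bundle of rank $n$ and degree $d$ with $k$ sections is placed at the point $(k/n,d/n)$. The picture suggests that there is a coastline, with non-empty loci on one side and empty ones on the other. To our knowledge, it has not been known for an arbitrary curve whether such a line exists. The difficulty is that the answer for $(n,d,k)$ might bear no relation to the answer for another triple with almost the same ratios. Direct sums do not change the slope and are never stable, while elementary transformations need not preserve semistability.

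To state the problem precisely, let $X$ be a non-singular projective curve of genus $g\ge2$ over an algebraically closed field. Write $h(n,d)$ (resp.\ $\wh(n,d)$) for the maximum of $h^0(E)$ over the stable (resp.\ semistable) bundles $E$ of rank $n$ and degree $d$. The Brill--Noether locus $\wn$ of stable bundles with at least $k$ independent sections is then non-empty precisely when $k\le h(n,d)$. The natural candidate for the coastline is the graph of the {\it Brill--Noether function}
$$\Phi(\mu)=\lim_{\eta\ra0}\ \sup\left\{\frac{\wh(n,d)}{n}\ :\ \left|\frac dn-\mu\right|<\eta\right\},\qquad \mu\in{\mathbb R}.$$
This function was introduced by Feyzbakhsh and Novik [FN], who show that it describes the boundary of a family of stability conditions on the derived category of coherent systems (see also [V], [FNO]). Its value at $g-1$ is the invariant used in [FKLR] to construct stability conditions on Calabi--Yau threefolds.

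For small slopes in characteristic $0$ the situation is understood. The results of Brambila-Paz, Grzegorczyk and Newstead [BGN] and of Mercat [M] determine $h(n,d)$ for $0<d<2n$, and give $\Phi(\mu)=1+(\mu-1)/g$ for $0<\mu<2$. Serre duality then covers $2g-4<\mu<2g-2$. In between there are existence theorems [Te], [BMNO], and there are upper bounds, such as Clifford's theorem and its refinements for curves of low genus [LN] or on K3 surfaces [FL]. These leave a gap in general. The only regularity property of $\Phi$ in this range that we have found in the literature is upper semicontinuity, which is built into the definition.

In this paper we treat all slopes, on every curve and in every characteristic. Put $\lambda(E)=h^0(E)/\rk E$ and $\lambda^*(E)=h^1(E)/\rk E$. We prove the following.

\bigskip
\noindent{\bf THEOREM A:} {\it At every real number $\mu$, the function $\Phi$ has a left limit $\Phi^-(\mu)$ and a right limit $\Phi^+(\mu)$. Both $h(n,d)/n$ and $\wh(n,d)/n$ tend to $\Phi^-(\mu)$ as $d/n\ra\mu$ with $d/n<\mu$, and to $\Phi^+(\mu)$ as $d/n\ra\mu$ with $d/n>\mu$.}

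\bigskip
\noindent{\bf THEOREM B:} {\it $\Phi$ is continuous at every irrational number. More precisely, if $c,c',e,e'$ are integers with $e,e'>0$ and $ce'-c'e=1$, then}
$$-\frac3{e'}\ \le\ \Phi(y)-\Phi(x)\ \le\ y-x+\frac3e\qquad\mbox{\it for}\quad \frac{c'}{e'}<x<y<\frac ce .$$

\bigskip
\noindent{\bf THEOREM C:} {\it If $\mu$ is rational, then $\Phi(\mu)$ is the supremum of $\lambda(E)$ over the stable bundles $E$ of slope exactly $\mu$. Every such bundle, of rank $r$ say, satisfies}
$$\lambda(E)-\Phi^+(\mu)\le\frac{\lambda(E)}{r^2(g-1)+1},\qquad
\lambda(E)-\Phi^-(\mu)\le\frac{\lambda^*(E)}{r^2(g-1)+1}.$$

\bigskip
We call a stable bundle $E$ of slope $\mu$ a {\it peak} if the number
$$\lambda(E)-\min\{\Phi^-(\mu),\Phi^+(\mu)\}$$
is positive, and we call this number its {\it height}.

\bigskip
\noindent{\bf THEOREM D:} {\it $\Phi$ is discontinuous at $\mu$ if and only if there is a peak of slope $\mu$. A peak with exactly $k$ independent sections is an isolated point of its locus $\wn$. For every $\varepsilon>0$ there are, up to isomorphism, only finitely many peaks of height at least $\varepsilon$.}

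\bigskip
In Theorem A the integers $n$ and $d$ need not be coprime. It follows that, for given $\varepsilon>0$ and outside a finite set of slopes, $\wn$ is non-empty whenever $k/n\le\Phi(d/n)-\varepsilon$, with no condition on the rank (Corollary 4.4). The bounds of Theorem B depend neither on the curve nor on its genus, and those of Theorem C are sharp (Remark 7.3). Theorem D may be compared with the work of Drezet and Le Potier on ${\mathbb P}^2$ [DL], where isolated exceptional bundles stand above the boundary for all other stable sheaves.

These are results on the shape of the boundary, and they do not compute it. We obtain no rate of convergence in Theorem A, and we do not decide when the total number of peaks is finite.

The proofs use extensions
$$0\ra E^{\oplus j}\ra G\ra F\ra0,$$
in which $E$ is a given bundle with many sections and $F$ is a general bundle of relatively small rank. In \S1 we set up the notation. In \S2 we bound the number of homomorphisms between two bundles whose slopes lie just below a given fraction (Proposition 2.1); this is where the arithmetic of the slope enters. In \S3 we give a criterion for $G$ to be stable. The count of destabilising quotients used there extends that of [BGN, \S5], where $E=\co$. Stability of extensions is known when both ends are general [RT], but we must allow $E$ to be as special as possible. Theorem A is proved in \S4, Theorems B and C in \S5 and \S6, and Theorem D in \S7.

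\section{Notation and definitions}

The curve $X$ is fixed from now on, and $K$ is its canonical bundle. We use the standard properties of Harder--Narasimhan and Jordan--H\"older filtrations, Quot schemes and moduli spaces, for which see [HL]. Since $g\ge2$, stable bundles exist in every rank and degree.

\bigskip
\noindent{\bf 1.1.} {\it The Euler form.} For coherent sheaves $A$ and $B$, write $\hom(A,B)=\dim\Hom(A,B)$ and
\begin{align*}
\chi(A,B)&=\hom(A,B)-\dim\Ext^1(A,B)\\
&=\rk A\,\deg B-\rk B\,\deg A-(g-1)\rk A\,\rk B.
\end{align*}
The slope of a non-zero bundle $A$ is $\mu(A)=\deg A/\rk A$.

\bigskip
\noindent{\bf 1.2.} {\it The Brill--Noether function.} By definition,
$$h(n,d)\le\wh(n,d)\le n\,\Phi(d/n).$$
A semistable bundle has $h^0=0$ if its slope is negative, and $h^1=0$ if its slope exceeds $2g-2$. Hence $\Phi(\mu)=0$ for $\mu<0$ and $\Phi(\mu)=\mu-g+1$ for $\mu>2g-2$. In these two ranges $h(n,d)=n\Phi(d/n)$.

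\bigskip
\noindent{\bf 1.3.} {\it Duality.} The operation $E\mapsto K\otimes E^*$ preserves stability and semistability, and interchanges $\lambda$ and $\lambda^*$. By Riemann--Roch,
$$h(n,\,n(2g-2)-d)=h(n,d)-d+n(g-1),$$
and similarly for $\wh$. Therefore
\begin{equation}\label{dual}
\Phi(2g-2-\mu)=\Phi(\mu)-\mu+g-1 .
\end{equation}
This symmetry interchanges left and right limits.

\bigskip
\noindent{\bf 1.4.} {\it Subsheaves of a general bundle.} We need the following well-known fact. {\it Fix a rank and a degree for $F$, and a rank and a degree for $N$. If $F$ is a general stable bundle, then the Quot scheme of subsheaves $N\subset F$ with these invariants is empty or has dimension at most $\chi(N,F/N)$.}

We recall the reason. The stack of coherent sheaves on $X$ is smooth of dimension $-\chi(A,A)$ at $A$ (see for example [Ho]). The stack of exact sequences $0\ra N\ra F\ra Q\ra0$ maps to the stack of pairs $(N,Q)$, with fibres of dimension $-\chi(Q,N)$. Its dimension is therefore
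$$-\chi(N,N)-\chi(Q,Q)-\chi(Q,N)=-\chi(F,F)+\chi(N,Q).$$
The Quot schemes are the fibres of its projection to the stack of sheaves $F$, and the assertion follows.

\section{Homomorphisms between bundles of nearby slopes}

Let $c$ and $e$ be integers with $e>0$. We say that a bundle {\it lies below $c/e$} if each of its non-zero subsheaves has slope less than $c/e$. Put
$$\ell(A)=c\,\rk A-e\deg A .$$
This is an integer, it is additive in exact sequences, and $\ell(A)\ge1$ if $A$ is a non-zero bundle lying below $c/e$.

\begin{prop}\label{hom}
If $A$ and $B$ are bundles lying below $c/e$, then
$$\hom(A,B)\le\ell(A)\,\rk B .$$
\end{prop}

\pf We use induction on $\ell(A)$. If $\ell(A)=0$, then $A=0$. Otherwise choose a point $x\in X$ and an elementary transformation
$$0\ra A\ra A^+\ra\co_x\ra0$$
with $A^+$ locally free. Since $\Ext^1(\co_x,B)$ has dimension $\rk B$, we have
$$\hom(A,B)\le\hom(A^+,B)+\rk B .$$
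Let $P\subset A^+$ be the part of the Harder--Narasimhan filtration with slopes at least $c/e$, and put $A'=A^+/P$. Then $A'$ is a bundle lying below $c/e$. Also $\Hom(P,B)=0$, so $\hom(A^+,B)=\hom(A',B)$. It remains to show that $\ell(A')\le\ell(A)-1$.

If $P=0$, then $\ell(A')=\ell(A)-e$. If $P\ne0$, then $P$ is not contained in $A$, so $P\cap A$ has colength $1$ in $P$. Hence
$$\ell(A')=\big(\ell(A)-e\big)-\big(\ell(P\cap A)-e\big)=\ell(A)-\ell(P\cap A).$$
Now $P\cap A$ is a non-zero subsheaf of $A$, so $\ell(P\cap A)\ge1$.\epf

\begin{cor}\label{crude}
If $B$ lies below a positive integer $c$, then $\lambda(B)\le c$. In particular, $\Phi$ is finite, and a semistable bundle $E$ with $0\le\mu(E)\le2g-2$ has
$$\lambda(E)\le3(g-1),\qquad\lambda^*(E)\le3(g-1).$$
\end{cor}

\pf Take $A=\co$ and $e=1$. For the last assertion, take $c=2g-1$ and use 1.3.\epf

\begin{rem}\rm
We shall use Proposition \ref{hom} to bound Quot schemes. Popa and Roth [PoR] bound the dimension of the Quot schemes of an arbitrary bundle, also using elementary transformations. Their bound contains the dimension $\rk A\,\rk B$ of a Grassmannian, where $A$ is the subbundle and $B$ the quotient. Proposition \ref{hom} gives $(c-e\mu(A))\rk A\,\rk B$, and the first factor is small when $c/e$ is a good approximation to $\mu(A)$. This gain is essential for us.
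\end{rem}

To cross a rational slope we need a second result. It is a version, for an arbitrary stable bundle in place of $\co$, of [BGN, Proposition 3.1].

\begin{lem}\label{copies}
Let $E$ be a stable bundle of rank $r$ and slope $\mu$. Let
$$0\ra N\ra E^{\oplus j}\ra M\ra0$$
be an exact sequence of bundles in which $M$ lies below $\mu+r^{-3}$. Then $M\cong E^{\oplus i}$ and $N\cong E^{\oplus(j-i)}$ for some $i$.
\end{lem}

\pf Let $V\subset\Hom(E,M)$ be the span of the $j$ components of the quotient map. It is enough to show that the surjection $E\otimes V\ra M$ is an isomorphism. If it is not, then it kills a non-zero vector in some fibre $E_x\otimes V$. This vector lies in $E_x\otimes V'$ for a subspace $V'\subset V$ with $1\le\dim V'\le r$.

Let $I$ be the image of $E\otimes V'$ in $M$, and $\bar I$ its saturation. Then $1\le\rk\bar I\le r^2$ and
$$\mu\le\mu(I)\le\mu(\bar I)<\mu+r^{-3}.$$
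Since $\mu(\bar I)-\mu$ is an integer multiple of $1/(r\rk\bar I)$, it is zero. So $I=\bar I$, and $\mu(I)=\mu$. The kernel of $E\otimes V'\ra I$ is therefore of the form $E\otimes V''$ with $V''\subset V'$. As $V'$ is a subspace of $\Hom(E,M)$, we have $V''=0$. Thus $E\otimes V'$ is a subbundle of $M$, contrary to the choice of $V'$.\epf

\section{A criterion for stability}

In this section $A$ is a semistable bundle of rank $a\ge1$ and slope $\mu$, and $n,d$ are integers with $n>a$ and
$$\nu=d/n>\mu .$$
We look for a stable (resp.\ semistable) bundle of rank $n$ and degree $d$ containing $A$. Call a subbundle $N\subset A$ {\it admissible} if every non-zero subsheaf of $A/N$ has slope $\le\nu$ (resp.\ $<\nu$). Put
$$\Delta(N)=\nu\rk N-\deg N .$$
The semistability of $A$ gives
\begin{equation}\label{Delta}
\Delta(N)\ge(\nu-\mu)\rk N .
\end{equation}

\begin{prop}\label{crit}
Let $\delta>0$. Suppose that
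\begin{equation}\label{hyp}
\hom(N,A/N)\le\delta\,\rk(A/N)\,\frac{\Delta(N)}{\nu-\mu}
\end{equation}
for every admissible $N$, and that
\begin{equation}\label{room}
(n-a)(g-1)\ge\delta a .
\end{equation}
Let $F$ be a general stable bundle of rank $n-a$ and degree $d-\deg A$. Then the general extension
$$\xi:\qquad 0\ra A\ra G\ra F\ra0$$
has $G$ stable (resp.\ semistable).
\end{prop}

\pf Write $f=n-a$, so that $\mu(F)=\nu+(\nu-\mu)a/f$. If $G$ is not stable (resp.\ not semistable), it has a stable quotient bundle $H\ne G$ of slope $\le\nu$ (resp.\ $<\nu$). Let $N'\neq0$ be the kernel, $N=N'\cap A$, and $N_1$ the image of $N'$ in $F$. Putting $M=A/N$, we obtain a diagram with exact rows and columns
$$\begin{array}{ccccccccc}
&&0&&0&&0&&\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\ra&N&\ra&N'&\ra&N_1&\ra&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\ra&A&\ra&G&\ra&F&\ra&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
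0&\ra&M&\ra&H&\ra&F/N_1&\ra&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
&&0&&0&&0&&
\end{array}$$
The sheaf $F/N_1$ may have torsion. Since $M\subset H$, the subbundle $N$ is admissible. Write
$$l=\rk N_1,\qquad m=\rk M,\qquad s=\rk H,\qquad\Delta=\Delta(N),$$
and note that $s\ge m$ and $s\ge1$.

We have $\deg N'\ge\nu\rk N'$, and $F$ is stable. Therefore
\begin{equation}\label{squeeze}
\nu l+\Delta\ \le\ \deg N_1\ \le\ \nu l+(\nu-\mu)\frac{al}{f}.
\end{equation}
If $l=0$, then (\ref{Delta}) and (\ref{squeeze}) give $N=0$, so that $N'=0$, which is false. Thus $l\ge1$. The same inequalities leave only finitely many possibilities for the ranks and degrees of $N$ and $N_1$. We choose $F$ so that 1.4 applies to all of them. We then fix one possibility, and show that the corresponding $\xi$ are not dense in $\Ext^1(F,A)$.

The subbundle $N$ varies in an open subset of a Quot scheme of $A$, whose tangent space at $N$ is $\Hom(N,M)$. By (\ref{hyp}), (\ref{squeeze}) and (\ref{room}), the dimension $t$ of this subset satisfies
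\begin{equation}\label{t}
t\ \le\ \delta m\,\frac{\Delta}{\nu-\mu}\ \le\ \delta m\,\frac{al}{f}\ \le\ sl(g-1).
\end{equation}
By 1.4, the subsheaf $N_1$ depends on at most $\chi(N_1,F/N_1)$ parameters.

For given $N$ and $N_1$, the existence of $N'$ implies that $\xi$ lies in the kernel of
$$\Ext^1(F,A)\ra\Ext^1(N_1,M).$$
This map is surjective, because $X$ is a curve. Its kernel therefore has codimension at least $-\chi(N_1,M)$. It follows that the extensions under consideration lie in a subvariety of codimension at least
$$-\chi(N_1,M)-\chi(N_1,F/N_1)-t=-\chi(N_1,H)-t .$$
Using $\deg H\le\nu s$ and the first inequality in (\ref{squeeze}), we find
$$-\chi(N_1,H)=sl(g-1)+s\deg N_1-l\deg H\ \ge\ sl(g-1)+s\Delta .$$
If $N\ne0$, then $\Delta>0$, and the codimension is positive by (\ref{t}). If $N=0$, then $t=0$, and the codimension is at least $sl(g-1)>0$.\epf

\section{Non-emptiness of Brill--Noether loci}

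We now combine \S2 and \S3 to obtain two existence theorems, and deduce Theorem A from the first of them.

\begin{thm}\label{farey}
Let $E$ be a semistable bundle of rank $r$ and slope $\mu$. Let $c,e$ be integers with $e>0$ and $c/e>\mu$, and put $\delta=c-e\mu$. If $\mu<d/n<c/e$, then
\begin{equation}\label{main}
\frac{h(n,d)}n\ \ge\ \lambda(E)\left(\frac{g-1}{g-1+\delta}-\frac rn\right).
\end{equation}
If $d/n=c/e$, the same inequality holds with $\wh$ in place of $h$.
\end{thm}

\pf Let $j$ be the largest integer with
$$jr\le \frac{n(g-1)}{g-1+\delta}.$$
If $j=0$, there is nothing to prove. Otherwise $A=E^{\oplus j}$ has rank less than $n$ and satisfies (\ref{room}). We apply the stable case of Proposition \ref{crit} when $\nu=d/n<c/e$, and the semistable case when $\nu=c/e$.

In either case, if $N$ is admissible, then $N$ and $A/N$ both lie below $c/e$. By (\ref{Delta}),
$$\ell(N)=e\Delta(N)+(c-e\nu)\rk N\ \le\ \left(e+\frac{c-e\nu}{\nu-\mu}\right)\Delta(N)=\delta\,\frac{\Delta(N)}{\nu-\mu}.$$
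So (\ref{hyp}) follows from Proposition \ref{hom}. We obtain a stable (resp.\ semistable) bundle of rank $n$ and degree $d$ containing $A$. It has at least $jh^0(E)=jr\lambda(E)$ independent sections, and this gives (\ref{main}).\epf

\begin{thm}\label{near}
Let $E$ be a stable bundle of rank $r$ and slope $\mu$. If $\mu<d/n<\mu+r^{-3}$, then {\rm(\ref{main})} holds with $\delta=1/r^2$.
\end{thm}

\pf We choose $j$ and $A$ as in the previous proof, and need only check (\ref{hyp}). If $N$ is admissible, Lemma \ref{copies} gives $A/N\cong E^{\oplus i}$ and $N\cong E^{\oplus(j-i)}$. Then $\Delta(N)=(\nu-\mu)(j-i)r$, and both sides of (\ref{hyp}) are equal to $i(j-i)$.\epf

\begin{thm}
Theorem {\rm A} holds.
\end{thm}

\pf By 1.3, it is enough to consider limits from the left. Let $L$ be the upper limit of $\wh(n,d)/n$ as $d/n\ra\mu$ with $d/n<\mu$. This is finite by Corollary \ref{crude}.

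Given $\varepsilon>0$, choose integers $c$ and $e>0$ with $0\le c-e\mu<\varepsilon$. If $\mu$ is rational, we can take $c/e=\mu$; otherwise we take a suitable convergent of its continued fraction. Next choose a semistable bundle $E$ with
\begin{equation}\label{choice}
0<e\big(\mu-\mu(E)\big)<\varepsilon,\qquad\lambda(E)>L-\varepsilon .
\end{equation}
Then $0<c-e\mu(E)<2\varepsilon$, and Theorem \ref{farey} applies to every pair $(n,d)$ with $\mu(E)<d/n<\mu$. As $d/n\ra\mu$ with $d/n\ne\mu$, we necessarily have $n\ra\infty$. Hence
$$\liminf\frac{h(n,d)}n\ \ge\ (L-\varepsilon)\,\frac{g-1}{g-1+2\varepsilon}.$$
Since $\varepsilon$ is arbitrary and $h\le\wh$, both $h(n,d)/n$ and $\wh(n,d)/n$ tend to $L$.

Finally, if $|\wh(n,d)/n-L|\le\varepsilon$ for all $d/n$ in an interval $(\mu-\eta,\mu)$, then $|\Phi-L|\le\varepsilon$ on this interval, by the definition of $\Phi$. So $L$ is also the left limit of $\Phi$.\epf

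\begin{cor}
For every $\varepsilon>0$ there is a finite set $S\subset{\mathbb Q}$ with the following property. If $d/n\notin S$, then $\wn$ is non-empty for $k/n\le\Phi(d/n)-\varepsilon$ and empty for $k/n>\Phi(d/n)$.
\end{cor}

\pf Emptiness holds by definition. If the first assertion fails, there is a sequence of pairs $(n,d)$, with distinct slopes, for which $h(n,d)/n<\Phi(d/n)-\varepsilon$. By 1.2 these slopes lie in $[0,2g-2]$, so a subsequence converges strictly monotonically. Along this subsequence $h(n,d)/n$ and $\Phi(d/n)$ have the same limit, by Theorem A. This is a contradiction.\epf

\section{The case of irrational slope}

\begin{thm}
Theorem {\rm B} holds.
\end{thm}

\pf Since $ce'-c'e=1$, the open interval $(c'/e',c/e)$ contains no integer. If it lies outside $[0,2g-2]$, the inequalities follow from 1.2. We may therefore suppose that it lies inside.

Let $E$ be semistable with $c'/e'<\mu(E)<y$. Then
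$$\delta=c-e\mu(E)<c-\frac{ec'}{e'}=\frac1{e'}.$$
Let $d/n$ tend to $y$ from the left in (\ref{main}). Using Corollary \ref{crude}, we obtain
$$\Phi(y)\ \ge\ \Phi^-(y)\ \ge\ \lambda(E)\left(1-\frac{\delta}{g-1}\right)\ \ge\ \lambda(E)-\frac3{e'}.$$
This applies to all semistable $E$ of slope sufficiently close to $x$. Hence $\Phi(y)\ge\Phi(x)-3/e'$, which is the first inequality.

The reflection $\mu\mapsto2g-2-\mu$ takes our interval to another of the same kind, whose left end has denominator $e$. Applying the first inequality to the points $2g-2-y<2g-2-x$, and using (\ref{dual}), we get
$$\Phi(x)-x\ \ge\ \Phi(y)-y-\frac3e .$$
This is the second inequality.

An irrational number lies strictly between any two consecutive convergents of its continued fraction. Such pairs satisfy $ce'-c'e=1$, and both denominators tend to infinity. Continuity follows.\epf

\section{The case of rational slope}

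In this section $\mu=p/q$ in lowest terms, with $q>0$. Let $\sigma(\mu)$ be the supremum of $\lambda(E)$ over the semistable bundles of slope exactly $\mu$. Passing to Jordan--H\"older factors shows that stable bundles give the same supremum. The first step is to show that nearby slopes contribute nothing more.

\begin{prop}\label{exact}
$\Phi(\mu)=\sigma(\mu)$.
\end{prop}

\pf By definition, $\Phi(\mu)$ is the largest of $\Phi^-(\mu)$, $\sigma(\mu)$ and $\Phi^+(\mu)$. Take $c=p$ and $e=q$, and choose $E$ as in (\ref{choice}) with $L=\Phi^-(\mu)$. Apply the semistable case of Theorem \ref{farey} to $(n,d)=(iq,ip)$, and let $i\ra\infty$. This gives
$$\sigma(\mu)\ \ge\ \big(\Phi^-(\mu)-\varepsilon\big)\frac{g-1}{g-1+\varepsilon}$$
for every $\varepsilon>0$. So $\sigma(\mu)\ge\Phi^-(\mu)$, and by duality $\sigma(\mu)\ge\Phi^+(\mu)$.\epf

\begin{thm}
Theorem {\rm C} holds.
\end{thm}

\pf The first assertion is Proposition \ref{exact}. Let $E$ be stable of rank $r$ and slope $\mu$, and let $d/n$ tend to $\mu$ from the right in Theorem \ref{near}. By Theorem A,
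$$\Phi^+(\mu)\ \ge\ \lambda(E)\,\frac{r^2(g-1)}{r^2(g-1)+1},$$
which is the first inequality. Now apply this to $K\otimes E^*$. By (\ref{dual}) and Riemann--Roch,
$$\lambda(K\otimes E^*)-\Phi^+(2g-2-\mu)=\lambda(E)-\Phi^-(\mu),$$
and we obtain the second inequality.\epf

\begin{cor}\label{jump}
We have
$$0\le\Phi(\mu)-\Phi^+(\mu)\le\frac{\Phi(\mu)}{q^2(g-1)+1},\qquad
0\le\Phi(\mu)-\Phi^-(\mu)\le\frac{\Phi(\mu)-\mu+g-1}{q^2(g-1)+1}.$$
In particular, both jumps are less than $3/q^2$.
\end{cor}

\pf A stable bundle $E$ of slope $\mu$ has rank at least $q$. It also satisfies $\lambda(E)\le\Phi(\mu)$ and $\lambda^*(E)\le\Phi(\mu)-\mu+g-1$. Take the supremum over $E$ in Theorem C. The last assertion follows from Proposition \ref{exact} and Corollary \ref{crude} if $0\le\mu\le2g-2$, and from 1.2 otherwise.\epf

\begin{rem}\rm
The invariant ${\rm BN}_X$ of [FKLR] is defined using stable bundles of all slopes near $g-1$, and is equal to $\Phi(g-1)$. Proposition \ref{exact} shows that, for a non-singular curve of genus at least $2$, it is already computed by stable bundles with $\chi(E)=0$.
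\end{rem}

\section{Peaks}

It remains to show that a bundle which moves without losing sections cannot be a peak. For this we use the familiar construction of Picard bundles.

\begin{prop}\label{move}
Suppose that ${\cal W}^{k-1}_{r,b}$ has a component of positive dimension, and put $\mu=b/r$. Then
$$k/r\le\min\{\Phi^-(\mu),\Phi^+(\mu)\}.$$
\end{prop}

\pf By duality, it is enough to prove that $k/r\le\Phi^-(\mu)$. The hypothesis provides a non-singular irreducible curve $B_0$ and a family of stable bundles on $X\times B_0$, each with at least $k$ independent sections, whose classifying map is non-constant. Let $B$ be the non-singular completion of $B_0$. Extend the family to a coherent sheaf on $X\times B$ and take its double dual. We obtain a bundle $\ce$, whose restriction to $X\times\{z\}$ we denote by $\ce_z$.

Let $\pi_X$ and $\pi_B$ be the projections, fix $z_0\in B_0$, and put
$$T_i=\pi_{X*}\big(\ce\otimes\pi_B^*\co(iz_0)\big).$$
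For large $i$, Serre vanishing gives exact sequences of bundles
$$0\ra T_{i-1}\ra T_i\ra\ce_{z_0}\ra0 .$$
So $\rk T_i=ri+O(1)$ and $\deg T_i=bi+O(1)$. Moreover $\pi_{B*}\ce$ is a bundle of rank at least $k$. By Riemann--Roch on $B$,
\begin{equation}\label{sections}
h^0(T_i)=h^0\big(\pi_{B*}\ce\otimes\co(iz_0)\big)\ \ge\ ki-O(1).
\end{equation}

We claim that all Harder--Narasimhan slopes of $T_i$ are less than $\mu$. Otherwise $T_i$ has a stable subsheaf $R$ with $\mu(R)\ge\mu$. By adjunction, there is a non-zero homomorphism $R\ra\ce_z$ for all but finitely many $z\in B_0$. By stability these homomorphisms are isomorphisms. This is impossible, since the classifying map is non-constant.

Let $G_\alpha$ be the Harder--Narasimhan factors of $T_i$. All terms of the sum
$$\sum_\alpha\big(\mu-\mu(G_\alpha)\big)\rk G_\alpha=\mu\rk T_i-\deg T_i$$
are positive, and the sum is bounded independently of $i$. Given $\varepsilon>0$, Theorem A provides $\eta>0$ such that $\lambda(G)\le\Phi^-(\mu)+\varepsilon$ for every semistable $G$ with $\mu-\eta<\mu(G)<\mu$. The factors with $\mu(G_\alpha)\le\mu-\eta$ have bounded total rank. By Corollary \ref{crude}, they contribute a bounded number of sections. Hence
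$$h^0(T_i)\ \le\ \big(\Phi^-(\mu)+\varepsilon\big)ri+O(1).$$
Comparing this with (\ref{sections}) and letting $i\ra\infty$, we get $k/r\le\Phi^-(\mu)+\varepsilon$.\epf

\begin{thm}
Theorem {\rm D} holds.
\end{thm}

\pf We always have $\Phi(\mu)\ge\Phi^\pm(\mu)$. So $\Phi$ is discontinuous at $\mu$ exactly when $\Phi(\mu)>\min\{\Phi^-(\mu),\Phi^+(\mu)\}$. By Theorems B and C, this happens exactly when there is a peak of slope $\mu$. Peaks are isolated in their Brill--Noether loci by Proposition \ref{move}.

Now let $E$ be a peak of rank $r$ and height at least $\varepsilon$. By 1.2, we have $0\le\mu(E)\le2g-2$. Theorem C and Corollary \ref{crude} give
$$\varepsilon\ \le\ \frac{3(g-1)}{r^2(g-1)+1}\ <\ \frac3{r^2}.$$
This leaves finitely many possibilities for the rank, the degree and the number of sections of $E$. Each of the corresponding Brill--Noether loci is of finite type, and so has only finitely many isolated points.\epf

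\begin{rem}\rm
The following examples, in characteristic $0$, show that Theorem C and the first two bounds of Corollary \ref{jump} cannot be improved. They use the formula $\Phi(\mu)=1+(\mu-1)/g$ for $0<\mu<2$, which comes from [BGN] and [M].

i) We have $\Phi^-(0)=0$ and $\Phi^+(0)=1-1/g$. Also $\Phi(0)=\lambda(\co)=1$ and $\lambda^*(\co)=g$. So $\co$ is a peak, and it gives equality in both inequalities of Theorem C. Both bounds of Corollary \ref{jump} are attained at $\mu=0$. This example also shows that the condition $d/n\ne\mu$ in Theorem A is needed, since $h(n,0)=0$ and $\wh(n,0)=n$ for $n\ge2$.

ii) Suppose that $X$ is not hyperelliptic, and let $Q$ be the dual of the kernel of the evaluation map $H^0(K)\otimes\co\ra K$. This bundle is stable [PaR], of rank $g-1$ and slope $2$, and $h^0(Q)=g$. Since $\Phi^-(2)=1+1/g$, we find
$$\lambda(Q)-\Phi^-(2)=\frac1{g(g-1)}=\frac{\lambda^*(Q)}{(g-1)^3+1}.$$
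So $Q$ is a peak, and it gives equality in the second inequality of Theorem C. The bundle $K\otimes Q^*$ gives equality in the first. Thus equality occurs in every rank, on a suitable curve.
\end{rem}

\begin{thebibliography}{BMNO}

\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, Geography of Brill--Noether loci for small slopes, J. Algebraic Geom. 6 (1997), 645--669.

\bibitem[BMNO]{BMNO} L. Brambila-Paz, V. Mercat, P. E. Newstead and F. Ongay, Nonemptiness of Brill--Noether loci, Internat. J. Math. 11 (2000), 737--760.

\bibitem[DL]{DL} J.-M. Drezet and J. Le Potier, Fibr\'es stables et fibr\'es exceptionnels sur ${\mathbb P}_2$, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 193--243.

\bibitem[FKLR]{FKLR} S. Feyzbakhsh, N. Koseki, Z. Liu and N. Rekuski, Stability conditions on Calabi--Yau threefolds via Brill--Noether theory of curves, arXiv:2509.24990.

\bibitem[FL]{FL} S. Feyzbakhsh and C. Li, Higher rank Clifford indices of curves on a K3 surface, Selecta Math. 27 (2021), no. 48.

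\bibitem[FN]{FN} S. Feyzbakhsh and A. Novik, Derived category of coherent systems on curves and stability conditions, arXiv:2511.01601.

\bibitem[FNO]{FNO} S. Feyzbakhsh, A. Novik and A. Ortega, Butler's conjecture for K3 curves, arXiv:2611.08333.

\bibitem[Ho]{Ho} N. Hoffmann, Moduli stacks of vector bundles on curves and the King--Schofield rationality proof, in: Cohomological and geometric approaches to rationality problems, Progr. Math. 282, Birkh\"auser, 2010, 133--148.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, The geometry of moduli spaces of sheaves, 2nd edition, Cambridge University Press, 2010.

\bibitem[LN]{LN} H. Lange and P. E. Newstead, Higher rank BN-theory for curves of genus 5, arXiv:1512.02010.

\bibitem[M]{M} V. Mercat, Le probl\`eme de Brill--Noether pour des fibr\'es stables de petite pente, J. Reine Angew. Math. 506 (1999), 1--41.

\bibitem[N]{N} P. E. Newstead, Higher rank Brill--Noether theory and coherent systems open questions, Proyecciones 41 (2022), 449--480.

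\bibitem[PaR]{PaR} K. Paranjape and S. Ramanan, On the canonical ring of a curve, in: Algebraic geometry and commutative algebra, Vol. II, Kinokuniya, 1988, 503--516.

\bibitem[PoR]{PoR} M. Popa and M. Roth, Stable maps and Quot schemes, Invent. Math. 152 (2003), 625--663.

\bibitem[RT]{RT} B. Russo and M. Teixidor i Bigas, On a conjecture of Lange, J. Algebraic Geom. 8 (1999), 483--496.

\bibitem[Te]{Te} M. Teixidor i Bigas, Brill--Noether theory for stable vector bundles, Duke Math. J. 62 (1991), 385--400.

\bibitem[V]{V} N. Vilches, Weak stability conditions on coherent systems of genus four curves, arXiv:2602.12076.

\end{thebibliography}

\end{document}
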